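# Perfect groups, wild 3-spheres and von Neumann algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** A wild embedding determines a von Neumann algebra through the fundamental group of its complement. For certain wild 3-spheres in four dimensions, this algebra has been claimed to be the hyperfinite II₁ factor. We determine all groups, and hence all algebras, that can occur. For $n\ge4$, a group belongs to a side of an $(n-1)$-sphere in $S^n$, or to the complement of a cell of any given positive dimension, exactly when it is countable and $H_1=H_2=0$. The two sides of a sphere can be prescribed independently. It follows that some wild 3-spheres in $\mathbb R^4$ do give the hyperfinite factor, while uncountably many other factors also occur. No 2-sphere in $S^3$ gives the hyperfinite factor.

## 1. Introduction

Asselmeyer-Maluga [1], following work with Król [2], proposes to regard wild embeddings as quantum states. His central assertion is that the von Neumann algebra of a wild 3-sphere coming from an exotic $\mathbb R^4$ is the hyperfinite II₁ factor, which also arises from skein theory. The same assertion is made for Alexander's horned ball.

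The argument rests on the group of the complement having infinite conjugacy classes (icc). We therefore read the algebra as the group von Neumann algebra. The icc property makes it a II₁ factor, but hyperfiniteness requires amenability. The two groups used in [1] contain nonabelian free groups, so their algebras are not hyperfinite. This leaves two questions. Does any wild 3-sphere give the hyperfinite factor? Which algebras do wild 3-spheres give in general? We answer both by characterizing the groups.

The closest characterizations concern smooth manifolds. Kervaire [3] showed that the groups of homology $n$-spheres, $n\ge5$, are the finitely presented groups with $H_1=H_2=0$. Hausmann and Weinberger [4] showed that this fails for $n=4$. Lickorish [5] realized every perfect group with a finite balanced presentation as the group of the complement of a contractible submanifold of $S^4$. Livingston [6] showed that for $n\ge5$ such complements have exactly Kervaire's groups, and that some of these groups are impossible in $S^4$.

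For wild embeddings, Blankinship [7] constructed cells with nonsimply connected complements in all dimensions $n\ge3$. Daverman and Singh [8] constructed arcs distinguished by their groups. Daverman and Tinsley [9] used perfect subgroups to produce wild codimension-one embeddings in high dimensions. I know of no earlier characterization of the groups of wild cells or codimension-one spheres. The one proved here includes dimension four and needs no finite presentation.

Two classical operations enter the proof. Adding a tube to a codimension-two submanifold imposes a commutation relation; see Boyle [10]. Breaking such a submanifold into small linked pieces goes back to Bing [11] and to Daverman and Edwards [12], and the associated use of commutators underlies Cannon's gropes [13]. We alternate these operations so that the limiting group is a central extension of a prescribed group, while a ball grows out to absorb the pieces.

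## 2. From wild embeddings to groups

In this section we fix the terminology and state the main result.

### 2.1. Cells, spheres and their algebras

An *$m$-cell* in $S^n$ is a subset homeomorphic to $[0,1]^m$. Its *group* is the fundamental group of its complement. A topological $(n-1)$-sphere in $S^n$ has two complementary domains, called its *sides*. Both sides of a locally flat sphere are simply connected. For $n\ge3$, deleting a point from a domain does not change its group, so we pass freely between $S^n$ and $\mathbb R^n$.

The algebra of a cell or a side with group $G$ is the von Neumann algebra $L(G)$ generated by the regular representation. For a countably infinite group, $L(G)$ is a II₁ factor exactly when $G$ is icc. This factor is the hyperfinite factor $R$ exactly when $G$ is also amenable [14].

### 2.2. The main result

A group $G$ is *superperfect* if $H_1(G;\mathbb Z)=H_2(G;\mathbb Z)=0$.

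**Theorem 1.** *Let $n\ge4$ and $1\le m\le n$. The following conditions on a group $G$ are equivalent.*

1. *$G$ is countable and superperfect.*
2. *$G$ is the group of an $m$-cell in $S^n$.*
3. *$G$ is the group of a side of an $(n-1)$-sphere in $S^n$.*

*Moreover, any two countable superperfect groups are the groups of the two sides of one $(n-1)$-sphere, which is locally flat outside two arcs.*

The necessity of (1) is classical. By Alexander duality, each domain $U$ in question is acyclic. Its group is countable and perfect, and $H_2(U)\to H_2(\pi_1U)$ is onto by Hopf's theorem.

For the converse put
$$B=[-1,1]^{n-1}\times[-1,0],\qquad J=[-\tfrac12,\tfrac12]\times\{0\}^{n-1}.$$
The segment $J$ lies in the interior of the top face of $B$. Fix a compact convex set $X$ with $J\subset X\subset B$. It can have any dimension from $1$ to $n$.

**Theorem 2.** *Let $n\ge4$ and let $G$ be countable and superperfect. There is an embedding $h:B\to\mathbb R^n$ with $\pi_1(\mathbb R^n\setminus h(X))\cong G$. The sphere $h(\partial B)$ is locally flat outside $h(J)$. Near the bottom face of $B$, the map $h$ is the identity and $h(B)$ coincides with $B$.*

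## 3. Links with holonomy

In this section we describe the two operations. From now on $n\ge4$ and $G$ is countable and superperfect. We fix a rational base point $*$ far from $B$.

### 3.1. Meridians and framings

Let $F\subset\mathbb R^n$ be a closed smooth $(n-2)$-submanifold, possibly empty or disconnected. A *tail* is a path that meets $F$ only at its end point, where it is smooth and normal to $F$. Its *meridian* follows the tail almost to the end, circles $F$ once, and returns.

We use two consequences of general position.

- **(M)** If $D$ is an open ball, then $\pi_1(D\setminus F)$ is generated by meridians with tails in $D$. To see this, make a null-homotopy in $D$ transverse to $F$.
- **(P)** Let $Z\subset\mathbb R^n\setminus F$ be the image of a compact convex set under a diffeomorphism of $\mathbb R^n$. Deleting $Z$ and finitely many smooth compact arcs from $\mathbb R^n\setminus F$ does not change $\pi_1$. Indeed, $Z$ is cellular, so deleting it has the effect of deleting a point, and arcs have codimension at least three.

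A *$G$-link* $(F,E)$ consists of such an $F$ and a principal $G$-bundle $E$ over $\mathbb R^n\setminus F$, with a marked point over $*$. We require every component $C$ of $F$ to have a tubular neighbourhood $C\times D^2$ such that $E$ is trivial over the push-off $C\times\{1\}$. The restriction of $E$ to $C\times\partial D^2$ is then pulled back from a bundle on $\partial D^2$.

### 3.2. Imposing a commutation relation

**Lemma 3.** *Let $(F,E)$ be a $G$-link with $F$ in an open set $\Omega$. Let $x$ be a meridian with tail $\tau$ in $\Omega$. Let $r$ be a loop in $\Omega\setminus F$ with the same base point and trivial holonomy. There are an $(n-1)$-ball $T\subset\Omega$ and a $G$-link $(F^+,E^+)$ such that $F^+\subset F\cup T$, the bundles agree off $F\cup T$, and*
$$\pi_1(\mathbb R^n\setminus F^+)=\pi_1(\mathbb R^n\setminus F)/\langle\!\langle[x,r]\rangle\!\rangle .$$
*The quotient map is induced by the inclusions of $\mathbb R^n\setminus(F\cup T)$. The ball $T$ can avoid finitely many given tails.*

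*Proof.* Let $C$ be the component on which $\tau$ ends. Rotate the end of $\tau$ so that it arrives along the push-off direction. Perturb $\tau^{-1}r\tau$ to an embedded smooth arc $\beta\subset\Omega$ with two nearby end points on $C$. Keep the push-off direction at both ends. Make $\beta$ disjoint from the given tails, and from $F$ except at its ends.

Take a thin collar $C\times[0,\eta)$ in the push-off direction. Extend it by a band along $\beta$ to a two-sided hypersurface $V$. This is possible because a nonzero normal vector prescribed at each end of $\beta$ extends to a nonzero normal field. The group $\pi_1(V\setminus C)$ is generated by loops in the push-off and by one loop freely homotopic to $r$. Hence $E$ is trivial over $V\setminus C$.

Let $T\cong D^{n-2}\times\beta$ be a thin neighbourhood of $\beta$ in $V$. Form $F^+$ by replacing the two end discs of $T$ with the tube $\partial D^{n-2}\times\beta$. We flare the ends of $T$ so that $F^+$ is smooth.

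Deleting $T$ has the same effect as deleting $\beta$, so it does not change $\pi_1(\mathbb R^n\setminus F)$. Restoring the interior of $T$ adds a free generator. Restoring the two end discs equates this generator with the meridians at the two ends of $\beta$. These meridians have the same orientation because $V$ is two-sided. The net relation is $x=rxr^{-1}$.

The holonomy respects this relation, so $E$ extends from $\mathbb R^n\setminus(F\cup T)$ to a bundle $E^+$. Frame the modified component by its inward normal in $V\setminus T$. Its push-off lies in $V\setminus(C\cup T)$, where $E^+=E$ is trivial. ∎

### 3.3. Making all components small

**Lemma 4.** *Let $(F,E)$ be a $G$-link, $W$ a closed tubular neighbourhood of $F$, and $\delta>0$. There is a $G$-link $(F',E')$ such that $F'\subset\operatorname{int}W$, the bundles agree outside $\operatorname{int}W$, and every component of $F'$ has diameter less than $\delta$.*

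*Proof.* We first construct a three-dimensional model for each $g\in G$. Since $G$ is perfect, we can write $g=\prod_{i=1}^c[a_i,b_i]$.

Let $L\subset S^3$ be an unlink with $2c$ components. Its group is free, so there is a $G$-bundle over $S^3\setminus L$ with meridian holonomies $a_i,b_i$. This bundle is trivial along the zero-framed push-offs of $L$.

Choose a knot $A\subset S^3\setminus L$ representing the corresponding product of commutators of meridians. Changing crossings of $A$ with itself preserves its homotopy class in $S^3\setminus L$. We may therefore assume that $A$ is unknotted in $S^3$. Its exterior is a solid torus $S^1\times D^2$ containing $L$, and the holonomy along $\{\mathrm{pt}\}\times\partial D^2$ is $g$, up to conjugacy.

Every component of $L$ has linking number zero with $A$. Thus the preimage $\widetilde L$ of $L$ in $\mathbb R\times D^2$ is a locally finite union of circles. Their projections to $\mathbb R$ have lengths bounded by some $\ell$. The lifted bundle is trivial along their push-offs. On $\mathbb R\times\partial D^2$ it is pulled back from the bundle on $\partial D^2$ with holonomy $g$.

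Now let $C$ be a component of $F$ with meridian holonomy $g$. Choose a thin framed neighbourhood $C\times D^2\subset\operatorname{int}W$. For a coordinate function $x_j$ of $\mathbb R^n$ define
$$\Psi:C\times D^2\to\mathbb R\times D^2,\qquad \Psi(q,w)=(\lambda x_j(q)+s,\ w).$$
For almost every $s$, this map is transverse to $\widetilde L$. Replace $C$ by the closed codimension-two submanifold $\Psi^{-1}(\widetilde L)$.

Inside $C\times D^2$, use the pullback of the model bundle. It is isomorphic to $E$ on $C\times\partial D^2$, so the two bundles glue. The pulled-back framings have push-offs with trivial holonomy. The result is a $G$-link.

Each new component maps into a single circle of $\widetilde L$. On that component, $x_j$ varies by at most $\ell/\lambda$ plus twice the largest diameter of a normal disc. We can make this as small as we wish.

Perform the operation on all components for $j=1$, then on all resulting components for $j=2$, and so on up to $j=n$. Each new component lies arbitrarily close to a single old one, so the earlier bounds persist. ∎

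## 4. Construction of the wild ball

In this section we prove Theorems 2 and 1. We construct smooth embeddings of $B$ together with approximate inverses. The inverses will show that the limit is injective.

### 4.1. Finite stages

A *stage of size $\varepsilon$* consists of:

- a compactly supported diffeomorphism $\Theta$ of $\mathbb R^n$, with restriction $h=\Theta|_B$;
- a $G$-link $(F,E)$ with $F\cap h(B)=\emptyset$;
- a continuous map $p:\mathbb R^n\to B$ with $ph=\mathrm{id}_B$;
- an open set $O\supset h(J)\cup F$ contained in the $\varepsilon$-neighbourhood of $h(J)$.

The point $*$ lies outside $h(B)\cup\overline O$. Call a path *short* if it lies in $O$, starts on $h(J)$, subsequently avoids $h(B)$, and both it and its image under $p$ have diameter less than $\varepsilon$. We require:

**(a)** Every point of $F$ is the end point of a short path.

**(b)** The group $\pi_1(\mathbb R^n\setminus F)$, based at the contractible set $h(J)$, is generated by finitely many meridians with short tails.

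We write $Y=h(X)\cup\overline O$.

**Proposition 5.** *Take a stage of size $\varepsilon$, a number $\varepsilon'>0$, an element $g\in G$, and a finite set $\mathcal L$ of loops at $*$ in $\mathbb R^n\setminus Y$. There is a stage of size $\varepsilon'$, denoted by primes, with the following properties.*

1. *$\Theta'=\theta\Theta$ with $\theta$ supported in $O$. Also $\overline{O'}\subset O$, and $E'=E$ outside $O$.*
2. *$|h'-h|<3\varepsilon$ on $B$, and $|p'-p|<3\varepsilon$ on $h'(B)\cup O'$.*
3. *Some loop at $*$ in $\mathbb R^n\setminus Y'$ has holonomy $g$.*
4. *If $\gamma,\gamma'\in\mathcal L$ and $\gamma$ has trivial holonomy, then $[\gamma,\gamma']$ is null-homotopic in $\mathbb R^n\setminus Y'$.*

*Proof.* Let $\Omega\subset O\setminus h(B)$ be the set of end points of short paths. It is open. It contains $F$ and every noninitial point of a short path. It also contains $\Theta(x+te_n)$ for $x\in J$ and all sufficiently small $t>0$.

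**Step 1: a generator and some relations.** Add to $F$ an unknotted $(n-2)$-sphere in a small ball in $\Omega$ that avoids $F$ and the tails in (b). This adds a free generator, which is a meridian with a short tail. Assign its holonomy so that $g$ belongs to the holonomy group at $*$. The sphere is simply connected, so we again have a $G$-link.

Let $\gamma\in\mathcal L$ have trivial holonomy. By (b), it is freely homotopic to a loop made of the generating meridians and arcs in $h(J)$. Pushing slightly in the direction $\Theta_*e_n$ moves this loop into $\Omega\setminus F$. Apply Lemma 3 to this loop and to each generator in turn, with base points moved slightly along the tails. This makes $\gamma$ central.

Each application preserves (a), because the tube lies in $\Omega$. It preserves (b), because the tube avoids the tails and the new group is a quotient of the old one.

Do this for all such $\gamma$, and call the result $(F_1,E_1)$. Let $x_1,\dots,x_s$ be its generating meridians. After perturbation, their short tails $\tau_i$ are disjoint smooth arcs.

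**Step 2: small components.** Choose $\delta>0$ so small that:

- $50\delta<\min(\varepsilon,\varepsilon')$;
- the closed $30\delta$-neighbourhood $N$ of $F_1$ lies in $\Omega$;
- $|p(y)-p(y')|<\varepsilon/2$ whenever $y,y'\in N$ and $|y-y'|\le20\delta$;
- the end points of the $\tau_i$ are more than $5\delta$ apart.

Choose a closed tubular neighbourhood $W$ of $F_1$ whose normal discs have diameter less than $\delta$. We may assume that $\tau_i$ meets $W$ in a final radial segment, starting at $z_i\in\partial W$.

Put $M=\mathbb R^n\setminus\operatorname{int}W$. The radial deformation retraction $\rho:\mathbb R^n\setminus F_1\to M$ moves points by less than $\delta$. Perturbing a straight segment off $F_1$ and applying $\rho$ gives:

$(\dagger)$ Any two points of $M$ are joined by a path in $M$ within $2\delta$ of the segment between them.

Apply Lemma 4 to obtain $(F',E')$, with $F'\subset\operatorname{int}W$ and all components of diameter less than $\delta$.

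**Step 3: new tails.** Assign a point $z_C\in\partial W$ to each component $C$ of $F'$. If $\operatorname{dist}(C,z_i)<\delta$, take $z_C=z_i$. There is at most one such $i$. Otherwise take any $z_C\in\partial W$ with $\operatorname{dist}(C,z_C)<\delta$.

For each point $z$ among the $z_i$ and $z_C$, choose a path $\alpha_z$ in $M$ from $h(J)$ to $z$. For $z=z_i$, take the initial part of $\tau_i$. For any other $z$, perturb a short path off $F_1$ and apply $\rho$. In both cases $\alpha_z$ is short with $2\varepsilon$ in place of $\varepsilon$.

*Claim. The group $\pi_1(\mathbb R^n\setminus F')$ is generated by meridians with tails $\alpha_{z_C}\sigma$, where $\sigma$ runs from $z_C$ to $C$ inside the $20\delta$-ball about $z_C$.*

Let $H$ be the subgroup generated by these meridians. The generator $x_i$ of $\pi_1M$ follows $\alpha_{z_i}$, goes around the normal disc through $z_i$, and returns. This disc lies in the $\delta$-ball about $z_i$. By (M), its boundary is a product of meridians of $F'$ with tails in that ball. Every component involved has $z_C=z_i$. Thus $H$ contains the image of $\pi_1M$.

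Now cut an arbitrary loop in $\mathbb R^n\setminus F'$ into arcs of diameter less than $\delta$. Join each division point in $\operatorname{int}W$ to $\partial W$ by a path of diameter less than $2\delta$ avoiding $F'$. The extended arcs have their ends in $M$ and have diameter less than $5\delta$. Close them up in $M$ using $(\dagger)$.

This expresses the original loop as a product of loops in $M$ and of small loops attached by paths in $M$. Each small loop lies in the $7\delta$-ball about its base point $y\in M$. By (M), it is a product of meridians with tails $\sigma'$ in that ball.

If $\sigma'$ ends on $C$, then $|y-z_C|<9\delta$. Join $z_C$ to $y$ by $(\dagger)$ and continue along $\sigma'$. The resulting path $\sigma$ lies in the $20\delta$-ball about $z_C$. The meridian under consideration is conjugate, by an element in the image of $\pi_1M$, to the meridian with tail $\alpha_{z_C}\sigma$. It therefore belongs to $H$. This proves the claim.

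The group is finitely generated, so finitely many paths $\sigma$ suffice. Include at least one for each component, and discard the points $z$ to which no component is assigned. Let $K_z$ be the union of the chosen paths $\sigma$ starting at $z$ and the components $C$ with $z_C=z$. It is compact and path connected, and it lies in $N$ within $20\delta$ of $z$.

After a small perturbation, the $\sigma$ are smooth arcs and the $K_z$ are disjoint. We can also make the $\alpha_z$ disjoint smooth arcs such that $\alpha_z$ meets the union of the $K$'s only at $z$. Each $\alpha_z$ meets $h(B)$ only at its initial point $h(b_z)$, where $b_z\in J$.

**Step 4: moving the ball.** Choose $z'\ne z$ on $\alpha_z$ so that the final subarc $[z',z]$ has diameter less than $\delta$. Flow along a vector field tangent to $\alpha_z$ and vanishing near $z$, so as to move $h(b_z)$ to $z'$.

Take these fields to have disjoint supports in $O$, avoiding all the $K$'s. We can arrange that each support, and its image under $p$, has diameter less than $3\varepsilon$. Let $\theta$ be the resulting diffeomorphism and put $\Theta'=\theta\Theta$. Then $|h'-h|<3\varepsilon$.

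The map $\theta$ fixes every $K_z$ and carries $\alpha_z$ onto $[z',z]$. Consequently, the disjoint sets
$$K'_z=[z',z]\cup K_z$$
meet $h'(B)$ only at $z'=h'(b_z)$. Their diameters are less than $\varepsilon'$.

Define $p'=(h')^{-1}$ on $h'(B)$ and $p'=b_z$ on $K'_z$. Extend to $p':\mathbb R^n\to B$ by Tietze's theorem. On $h'(B)$ we have $|p'-p|<3\varepsilon$, by the choice of supports. For $y\in K'_z$,
$$|b_z-p(y)|\le|ph(b_z)-p(z)|+|p(z)-p(y)|<2\varepsilon+\varepsilon/2 .$$

Let $O'$ be a small open neighbourhood of the compact set $P=h'(J)\cup\bigcup_zK'_z\subset O$. If it is small enough, it lies in the $\varepsilon'$-neighbourhood of $h'(J)$, and properties 1 and 2 hold.

A path in $K'_z$ that leaves $z'$ and does not return to it is short for the new data. This gives (a). Applying $\theta$ to the claim gives (b).

Finally, by Step 1, the loop required in property 3 and the null-homotopies required in property 4 exist in $M\subset\mathbb R^n\setminus F'$. The loops of $\mathcal L$ avoid $h'(X)\cup P$. By (P), we can choose the required loop and null-homotopies to avoid $h'(X)\cup P$ as well. They form a compact set, so we can shrink $O'$ until its closure misses them. ∎

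### 4.2. Passage to the limit

*Proof of Theorem 2.* Start with a stage of size $1$. Take $\Theta_0=\mathrm{id}$ and $F_0=\emptyset$. Let $p_0$ be the nearest-point projection onto $B$, and let $O_0$ be the $\frac12$-neighbourhood of $J$.

List the elements of $G$ as $g_0,g_1,\dots$, allowing repetitions. List the polygonal loops at $*$ with rational vertices as $\gamma_0,\gamma_1,\dots$. Given stage $k$, of size $2^{-k}$, apply Proposition 5 with
$$\varepsilon'=2^{-k-1},\qquad g=g_k,\qquad \mathcal L=\{\gamma_i:i\le k,\ \gamma_i\cap Y_k=\emptyset\}.$$

The maps $h_k$ converge uniformly to a map $h$. The sets $h_k(B)\cup O_k$ decrease. Hence, for $l>k$ and $x\in B$,
$$|p_kh_l(x)-x|\le\sum_{j=k}^{l-1}|p_jh_l(x)-p_{j+1}h_l(x)|\le6\cdot2^{-k}.$$
Letting $l\to\infty$ gives $|p_kh(x)-x|\le6\cdot2^{-k}$. If $h(x)=h(x')$, then $|x-x'|\le12\cdot2^{-k}$ for every $k$. Thus $h$ is an embedding.

The compact sets $Y_k$ decrease and contain $h(X)$. Each lies within $2^{-k}$ of $h_k(X)$. Therefore $\bigcap_kY_k=h(X)$. In the same way, $\bigcap_k\overline{O_k}=h(J)$.

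Outside $\overline{O_k}$, the ball $h(B)$ and its boundary agree with $h_k(B)$ and its boundary. This proves local flatness away from $h(J)$. The case $k=0$ gives the assertion about the bottom face.

Put $\Gamma=\pi_1(\mathbb R^n\setminus h(X))$. The bundles $E_k$ are compatible on the increasing open sets $\mathbb R^n\setminus Y_k$. They define a homomorphism $\varphi:\Gamma\to G$, which is onto by property 3.

Any two elements of $\Gamma$ are represented by loops that belong to $\mathcal L$ at every sufficiently late stage. By property 4, the two elements commute if one of them lies in $\ker\varphi$. So $\ker\varphi$ is central, and the five-term exact sequence contains
$$H_2(G)\longrightarrow\ker\varphi\longrightarrow H_1(\Gamma).$$
The first group vanishes by hypothesis. The last vanishes by Alexander duality, since $h(X)$ is a cell. Hence $\varphi$ is an isomorphism. ∎

*Proof of Theorem 1.* Necessity was shown in Section 2. Taking $\dim X=m$ in Theorem 2 proves (1)⇒(2). Taking $X=B$ proves (1)⇒(3). In that case the other side is the open ball $h(\operatorname{int}B)$.

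Given $G_+$ and $G_-$, take the two spheres obtained in this way. Each agrees with a hyperplane near the centre of the bottom face. Form the connected sum of the two pairs $(S^n,h(\partial B))$ at these points, joining the outer side of each sphere to the inner side of the other. By van Kampen's theorem, the resulting sphere has sides with groups $G_+*1$ and $1*G_-$. It is locally flat outside the two copies of $h(J)$. ∎

## 5. Von Neumann algebras from wild 3-spheres

In this section we return to the algebras. By Theorem 1, the algebras of sides of 3-spheres in $S^4$ are exactly the $L(G)$ with $G$ countable and superperfect.

The same list occurs in every smooth 4-manifold homeomorphic to $\mathbb R^4$, and the sphere can surround any given compact set. To see this, take a sphere from Theorem 1, put $\infty$ in one side, and dilate about a point of the other side. Then transport the sphere by a homeomorphism.

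**Corollary 6.** *In the standard $\mathbb R^4$ and in every exotic $\mathbb R^4$, there are wild 3-spheres for which the algebras of both sides are:*

1. *the hyperfinite factor $R$;*
2. *the free group factor $L(F_2)$;*
3. *any member of an uncountable family of pairwise nonisomorphic II₁ factors.*

*Proof.* (1) Let $S=\bigcup_kSL_k(\mathbb F_2)$. This group is perfect, and $H_2(S)=K_2(\mathbb F_2)=0$ by [15]. It is infinite and simple, hence icc. It is locally finite, hence amenable. Thus $L(S)\cong R$.

(2) The group $I=SL_2(\mathbb F_5)$ is superperfect, and therefore so is $I*I$. By Dykema [16], $L(I*I)$ is the interpolated free group factor with parameter $2-2/120$. All interpolated free group factors are isomorphic by [17].

(3) Ozawa [18] gives an uncountable family of countably infinite groups $G_\alpha$ such that the unitary group of any separable II₁ factor contains only countably many of them. Every countable group embeds in a countable acyclic group [19]. Choose such an embedding $G_\alpha\subset A_\alpha$. The group $A_\alpha*S$ is countable, superperfect and icc. The unitary group of its factor contains $G_\alpha$. So each isomorphism class of these factors accounts for only countably many $\alpha$. ∎

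The factor in (1) is abstractly isomorphic to the factor that Jones obtains from the Temperley–Lieb algebras [20]. For these spheres, the identification of algebras sought in [1] therefore holds.

The next observation follows from standard 3-manifold theory. It shows that four is the least dimension in which this can happen.

**Proposition 7.** *The group of a side of a 2-sphere in $S^3$ is trivial or contains $F_2$. In particular, its algebra is never $R$.*

*Proof.* A side $U$ has connected complement, so it is irreducible, and so are its covers. By Scott's core theorem [21], every finitely generated subgroup of $\pi_1U$ is the group of a compact orientable irreducible 3-manifold with nonempty boundary. Such a group either contains $F_2$ or is one of $1$, $\mathbb Z$, $\mathbb Z^2$ and the Klein bottle group [22]. If $\pi_1U$ contains no $F_2$, it is therefore metabelian. Being perfect, it is trivial. ∎

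## 6. Hyperfiniteness and the Morgan–Shalen boundary

The second theme of [1] is the degeneration of unbounded $SL(2,\mathbb C)$ characters to actions on trees, in the sense of Morgan and Shalen [23]. For the group of a side of a sphere, this degeneration is incompatible with hyperfiniteness.

**Proposition 8.** *If a side of a sphere has group $G$ with $L(G)\cong R$, then every representation $G\to SL(2,\mathbb C)$ has finite image. In particular, $G$ has no unbounded sequence of characters.*

*Proof.* The image is amenable, so it is virtually solvable by the Tits alternative [24]. If it is infinite, the identity component of its Zariski closure is a nontrivial connected solvable group. The fixed set of this component in $\mathbb{CP}^1$ consists of one or two points and is preserved by the image. The image is then solvable. Since it is also perfect, it is trivial, a contradiction. Thus the image is finite and all traces have modulus at most $2$. ∎

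Wild 3-spheres with unbounded characters do exist. For the group $I*I$ above, represent both factors by the binary icosahedral subgroup of $SL(2,\mathbb C)$. Conjugate the second factor by $\operatorname{diag}(t,t^{-1})$ and let $t\to\infty$.

## 7. Conclusion

In every dimension $n\ge4$, countability and the vanishing of $H_1$ and $H_2$ are the only restrictions on the group of a wild cell or a side of a codimension-one sphere. The four-dimensional obstructions for smooth contractible submanifolds disappear for wild cells, even when the boundary is locally flat away from an arc.

The hyperfinite II₁ factor is the algebra of some wild 3-spheres in $\mathbb R^4$, but wildness does not force it. The list of possible algebras is the same for all smooth structures on $\mathbb R^4$. Our spheres are constructed directly, and we do not claim that they arise from Casson handles. The isomorphism with the Temperley–Lieb factor comes from the uniqueness of $R$; no quantization map is asserted.
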